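\documentclass[reqno]{amsart}

\usepackage{enumitem}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\let\eps\varepsilon

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\im}{\mathrm{i}}

\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\bw}{bw}
\DeclareMathOperator{\sn}{s}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\cost}{cost}

\title[Bandwidth, treewidth, and expansion: the optimal rate]{Bandwidth,
treewidth, and expansion: the optimal rate in the sublinear equivalence theorem}
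\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
B\"ottcher, Pruessmann, Taraz, and W\"urfl proved that a hereditary class of
bounded degree graphs has sublinear bandwidth if and only if it has sublinear
treewidth. We determine the optimal quantitative form of this theorem. If $G$
has $n$ vertices and maximum degree at most $\Delta$, and every subgraph $H$ of
$G$ has treewidth at most $\eps|H|+s$, then the bandwidth of $G$ is
\[
 O\Big(n\min\big\{\sqrt{\eps\log\Delta},\,\eps\sqrt{\log n}\big\}
 +\frac{n}{\log_\Delta(n/s)}\Big).
\]
Capped at $n$, this is best possible up to an absolute constant for all values
of the four parameters. For example, in a hereditary class of bounded degree,
treewidth $O(n/\log n)$ forces bandwidth $O(n/\sqrt{\log n})$, where the earlier
bound was $O(n/\log\log n)$. Treewidth $o(n/\log^{3/2}n)$ forces bandwidth at
most $(\frac12+o(1))n/\log_{\Delta-1}n$, and both the threshold and the constant
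$\frac12$ are sharp.
\end{abstract}

\maketitle

\section{Introduction}

A graph may be difficult to arrange along a line because it is difficult to cut,
or because its vertices lie too close to each other. Treewidth and separators
detect only the first obstacle, while bandwidth is sensitive to both. In this
paper we ask how large the bandwidth of a graph can be if its degrees are small
and its large subgraphs are easy to cut.

\medskip

Two examples indicate what to expect. Recall that the \emph{bandwidth} $\bw(G)$
of an $n$-vertex graph $G$ is the least positive integer $b$ for which some
bijection $\sigma\colon V(G)\to[n]$ has $|\sigma(x)-\sigma(y)|\le b$ on all
edges $xy$. A complete binary tree has treewidth~$1$, yet its small diameter
forces bandwidth $\Omega(n/\log n)$. More generally, attach binary trees of
equal size to an expander on $s$ vertices. The resulting graph has treewidth at
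most $s$ and bandwidth $\Omega(n/\log(n/s))$. Graphs of a similar kind were
studied by Csaba and V\'as\'arhelyi~\cite{CV}.

B\"ottcher, Pruessmann, Taraz, and W\"urfl~\cite{BPTW} proved a matching upper
bound for graphs of bounded degree. From it they derived their sublinear
equivalence theorem: in a hereditary class of bounded degree graphs, sublinear
bandwidth, sublinear treewidth, sublinear separators, and the absence of
expanders of linear size are the same property. The passage from treewidth to
bandwidth involves an exponential loss, since treewidth $n/\varphi(n)$ yields
only bandwidth $O(n/\log\varphi(n))$. To our knowledge this has remained the
best general estimate. For instance, it is what Huang, Hume, Kelly, and
Lam~\cite[Section~1.4]{HHKL} use to obtain bandwidth $O(n/\log\log n)$ from
separators of size $O(n/\log^a n)$.

The second example, however, contains an expander on $s$ vertices. Unless $s$ is
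bounded, it does not occur in a hereditary class with sublinear treewidth. We
show that in such classes the loss is only quadratic, down to the barrier
$n/\log n$ set by trees. The correct bound is
\[
 n\cdot\min\bigg\{\frac1{\sqrt{\varphi(n)}},\,\frac{\sqrt{\log n}}{\varphi(n)}\bigg\}
 +\frac n{\log n}
\]
(Theorem~\ref{thm:main}). This follows from matching upper and lower bounds for
individual graphs, in which the maximum degree is arbitrary and may grow with
$n$ (Theorems~\ref{thm:upper} and~\ref{thm:lower}).

\medskip

Section~\ref{sec:appl} collects some consequences. A graph of maximum degree
$\Delta$ and bandwidth $\beta n$ contains a subgraph of linear size with
expansion $\Omega(\beta^2/\log\Delta)$, whereas the results of~\cite{BPTW} give
expansion $\Delta^{-O(1/\beta)}$. Moreover, for fixed $\Delta\ge3$ the largest
bandwidth of a planar graph with $n$ vertices and maximum degree $\Delta$ is
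$(\frac12+o(1))n/\log_{\Delta-1}n$. The bound in~\cite{BPTW} is
$15n/\log_\Delta n$, extending Chung's bound $5n/\log_\Delta n$ for
trees~\cite{Chu}.

\section{Definitions and Results}\label{sec:results}

We write $|H|$ and $e(H)$ for the numbers of vertices and edges of a graph $H$,
and $B(A,r)$ for the set of vertices at distance at most $r$ from a vertex or
vertex set~$A$. Logarithms without a base are natural, and $t_+:=\max\{t,0\}$.
The constants hidden by $O$, $\Omega$ and $\Theta$ are absolute, except in
statements about a fixed class of graphs. A class is \emph{hereditary} if it is
closed under taking induced subgraphs. Besides the treewidth $\tw(G)$ we use the
following notions from~\cite{BPTW}.

\begin{definition}[separation number, expander]
The separation number $\sn(G)$ is the least $s$ such that every subgraph $H$ of
$G$ can be split, by deleting at most $s$ vertices, into two parts of size at
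most $\frac23|H|$ with no edge between them. A graph $H$ is an $\eps$-expander
if each set $U$ of at most $|H|/2$ vertices has at least $\eps|U|$ neighbours
outside $U$. The largest order of an $\eps$-expander contained in $G$ is denoted
by $b_\eps(G)$.
\end{definition}

Robertson and Seymour~\cite{RS} showed that for every graph $H$ and every
$Z\subseteq V(H)$ one can delete at most $\tw(H)+1$ vertices so that no remaining
component contains more than half of $Z$. In particular $\sn(G)\le\tw(G)+1$.
Dvo\v{r}\'ak and Norin~\cite{DN} proved that $\tw(G)\le15\sn(G)$. We may
therefore phrase our results in terms of treewidth, and they hold equally for
separators. Our point of departure is the following pair of inequalities.

\begin{theorem}[{\cite[Theorems 5 and 6]{BPTW}}]\label{thm:old}
Let $\Delta\ge2$ and $\eps>0$. An $n$-vertex graph $G$ of maximum degree at most
$\Delta$ satisfies
\[
 \bw(G)\le\frac{6n}{\log_\Delta(n/\sn(G))}
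 \qquad\text{and}\qquad
 \tw(G)\le 2b_\eps(G)+2\eps n.
\]
\end{theorem}

The first inequality uses a single bound for the separators of all subgraphs.
The next definition also records that smaller subgraphs have smaller separators.

\begin{definition}[thin]
Let $0\le\eps\le1$ and $s\ge1$. A graph $G$ is $(\eps,s)$-thin if
$\tw(H)\le\eps|H|+s$ for every subgraph $H$ of $G$.
\end{definition}

For an integer $\Delta\ge3$ and for $0\le\eps\le1$ and $1\le s\le n/2$ put
\[
 \Phi=\Phi(n,\Delta,\eps,s):=
 \min\big\{\sqrt{\eps\log\Delta},\,\eps\sqrt{\log n}\big\}
 +\frac1{\log_\Delta(n/s)}.
\]

\begin{theorem}[thin$\to$bandwidth]\label{thm:upper}
Every $(\eps,s)$-thin graph $G$ with $n$ vertices and maximum degree at most
$\Delta$ has $\bw(G)=O(\Phi n)$.
\end{theorem}

Up to the constant, the case $\eps=0$ is the bandwidth bound of
Theorem~\ref{thm:old}. No part of the expression $\Phi$ can be improved.

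\begin{theorem}[thin graphs of large bandwidth]\label{thm:lower}
For all $n$, $\Delta\ge3$, $0\le\eps\le1$ and $1\le s\le n/2$ there is an
$(\eps,s)$-thin graph $G$ with $n$ vertices, maximum degree at most $\Delta$,
and $\bw(G)=\Omega(\min\{1,\Phi\}\,n)$.
\end{theorem}

For hereditary classes these two results combine into the optimal quantitative
version of the sublinear equivalence theorem~\cite[Theorem~8]{BPTW}.

\begin{theorem}[optimal rate theorem]\label{thm:main}
Let $\varphi\colon[1,\infty)\to[1,\infty)$ be non-decreasing with
$\varphi(x^2)=O(\varphi(x))$, and set
\[
 \beta(n):=\min\bigg\{\frac1{\sqrt{\varphi(n)}},\,
 \frac{\sqrt{\log n}}{\varphi(n)}\bigg\}+\frac1{\log n}.
\]
\begin{enumerate}[label=\rm(\alph*),leftmargin=*]
\item If the $n$-vertex graphs of a hereditary class of bounded maximum degree
have treewidth $O(n/\varphi(n))$, then they have bandwidth $O(\beta(n)n)$.
\item Some class as in {\rm(a)}, of maximum degree at most $3$, contains for
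every $n\ge2$ an $n$-vertex graph of bandwidth $\Omega(\beta(n)n)$.
\end{enumerate}
\end{theorem}

Thus treewidth $O(n/\log^an)$ gives bandwidth $O(n/\log^bn)$, and the best
exponent is
\[
 b=\begin{cases}
 a/2&\text{if }0<a\le1,\\
 a-1/2&\text{if }1\le a\le3/2,\\
 1&\text{if }a\ge3/2.
 \end{cases}
\]
Beyond the last threshold we can also determine the leading constant.

\begin{theorem}[leading constant]\label{thm:constant}
Fix $\Delta\ge3$. If the $n$-vertex graphs of a hereditary class of maximum
degree at most $\Delta$ have treewidth $o(n/\log^{3/2}n)$, then they have
bandwidth at most
\[
 \Big(\frac12+o(1)\Big)\frac n{\log_{\Delta-1}n}.
\]
This value is attained by trees. The statement becomes false if
$o(n/\log^{3/2}n)$ is replaced by $O(n/\log^{3/2}n)$.
\end{theorem}

All proofs are in Section~\ref{sec:proofs}. We begin by deducing
Theorem~\ref{thm:main}. Theorem~\ref{thm:upper} occupies
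Sections~\ref{sec:layout} and~\ref{sec:key}, Theorem~\ref{thm:lower} is proved
in Section~\ref{sec:lower}, and Theorem~\ref{thm:constant} in
Section~\ref{sec:constant}. Applications follow in Section~\ref{sec:appl}.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
(a) Let $G$ be a member of the class with $n\ge4$ vertices. A subgraph $H$ with
$|H|\le\sqrt n$ has treewidth at most $\sqrt n$. A larger one is a spanning
subgraph of a member of the class, so its treewidth is
$O(|H|/\varphi(\sqrt n))=O(|H|/\varphi(n))$. Hence $G$ is $(\eps,\sqrt n)$-thin
with $\eps=O(1/\varphi(n))$, and Theorem~\ref{thm:upper} applies.

(b) Let $G_n$ be given by Theorem~\ref{thm:lower} with $\Delta=3$,
$\eps=1/\varphi(n)$ and $s=1$, and take the class of all subgraphs of the graphs
$G_n$. An $h$-vertex subgraph of $G_n$ has treewidth at most $h/\varphi(h)+1$.
This is $O(h/\varphi(h))$, because the condition on $\varphi$ bounds it by a
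power of the logarithm.
\end{proof}

\subsection{Concentration and bandwidth}\label{sec:layout}

We connect bandwidth and treewidth through an intermediate notion. Fix
$\alpha:=10^{-3}$.

\begin{definition}[concentrated]
Let $r$ be a positive integer. A non-empty set $U\subseteq V(G)$ is
$r$-concentrated if any two subsets of $U$ of size at least $\alpha|U|$ are at
distance at most $r$ in $G$.
\end{definition}

If $V(G)$ itself is $r$-concentrated, then clearly $\bw(G)=\Omega(n/r)$. The
first lemma says that large concentrated sets are the only obstruction to
bandwidth $O(n/r)$. As in Feige's work~\cite{Fei}, we order the vertices by a
random combination of distance functions. We control its level sets by the
Fourier method of Esseen~\cite{Ess}, which avoids any logarithmic loss.

\begin{lemma}[layout lemma]\label{lem:layout}
If an $n$-vertex graph $G$ has no $r$-concentrated set of size at least $n/r^2$,
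then $\bw(G)=O(n/r)$.
\end{lemma}

\begin{proof}
Put $\theta:=1-\alpha$ and $t_j:=r/(8j^2)$ for $j\ge1$. A set $P$ with
$|P|\ge n/r^2$ has subsets $A,A'$ of size at least $\alpha|P|$ with
$\dist(A,A')>r$. For uniformly random $a\in[0,r-t_j]$, a given vertex $x$
satisfies $a<\dist(x,A)<a+t_j$ with probability at most $2t_j/r=1/(4j^2)$. So by
discarding at most $|P|/(4j^2)$ vertices we can split $P$ into two sets at
distance at least $t_j$. One contains $A$ and the other $A'$, and hence both have
size at most $\theta|P|$. Call this a \emph{$j$-split}.

Let $U_1:=V(G)$. Given $U_i\ne\emptyset$, start with $\cP_{i,0}:=\{U_i\}$. In
round $j$, obtain $\cP_{i,j}$ from $\cP_{i,j-1}$ by applying a $j$-split to each
member of size at least $n/r^2$ and keeping the other members. Stop when nothing
is left to split. Let $U_{i+1}$ be the set of vertices discarded in these rounds,
and let $X_i:=U_i\setminus U_{i+1}$. Then $|U_{i+1}|\le|U_i|/2$, the sets $X_i$
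partition $V(G)$, and distinct members of $\cP_{i,j}$ are at distance at least
$t_j$. Define
\[
 f(x):=\sum_{i,j\ge1}\frac1{(ij)^2}\sum_{P\in\cP_{i,j}}
 \xi_{i,j,P}\,\big(t_j/2-\dist(x,P)\big)_+ ,
\]
where the $\xi_{i,j,P}$ are independent and each is a sum of four independent
uniform variables on $[-1,1]$. For fixed $i,j$ the functions in the inner sum
have disjoint supports. Thus $|f(x)-f(y)|\le8\sum_{i,j}(ij)^{-2}<22$ for every
edge $xy$.

Suppose that $x,y\in X_i$ are first separated in round $j$, and that
$x\in P\in\cP_{i,j}$. The coefficient of $\xi_{i,j,P}$ in $f(x)-f(y)$ is
$a_{ij}:=r/(16i^2j^4)$. As $\xi_{i,j,P}$ has characteristic function
$(\sin\tau/\tau)^4$, we get
\[
 \big|\E\, e^{\im\tau(f(x)-f(y))}\big|\le\min\{1,(a_{ij}\tau)^{-4}\}.
\]
A set that is split in round $j$ has size at most $\theta^{j-1}|U_i|$, so there
are at most $\theta^{j-1}|U_i|^2$ such ordered pairs. At most $|U_i|n/r^2$
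ordered pairs in $X_i$ are never separated. Bounding the first moment by the
second gives
\[
 \E\Big|\sum_{x\in X_i}e^{\im\tau f(x)}\Big|\le\frac{\sqrt{|U_i|n}}r
 +|U_i|\sum_{j\ge1}\theta^{(j-1)/2}\min\{1,(a_{ij}\tau)^{-2}\}.
\]
Now use $\int_\R\min\{1,(a\tau)^{-2}\}\,d\tau=4/a$ and $|U_i|\le2^{1-i}n$, and sum
over $i$. It follows that some outcome $f$ satisfies
\[
 I:=\int_{-1}^1\Big|\sum_{x\in V(G)}e^{\im\tau f(x)}\Big|\,d\tau=O(n/r).
\]
The function $u\mapsto\int_{-1}^1(1-|\tau|)e^{\im\tau u}\,d\tau
=(\sin(u/2)/(u/2))^2$ is non-negative, and at least $\frac12$ on $[-1,1]$.
Summing it over $u=f(x)-t$ shows, for every real $t$, that at most $2I$ vertices
have $|f(x)-t|\le1$. Ordering the vertices by the value of $f$ therefore gives
bandwidth $O(I)$.
\end{proof}

\subsection{Concentration and treewidth}\label{sec:key}

Next we show that thin graphs have no large concentrated sets. We need a version
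of the chaining argument of Arora, Rao, and Vazirani~\cite{ARV}; see~\cite{CNR}
for refinements that take the sizes of balls into account. The proof by expected
Gaussian maxima adapts the one in the lecture notes of Barak and
Steurer~\cite{BS}.

\begin{lemma}[chaining lemma]\label{lem:chain}
Let $\Gamma$ be a graph on a vertex set $X$ in which all closed neighbourhoods
have size at most $D$, and any two disjoint sets of size at least $|X|/64$ are
joined by an edge. Let $Z$ be a random subset of $X$ that always satisfies
$\frac14|X|\le|Z|\le\frac34|X|$, and let $k>2\min\{\log D,\sqrt{\log|X|}\}$ be an
integer. Then there are $x,y\in X$ with $\dist_\Gamma(x,y)\le k$ such that $Z$
contains exactly one of them with probability at least $10^{-6}$.
\end{lemma}

\begin{proof}
Let $v_x$ be the indicator of the event $x\in Z$, viewed as a vector in the
finite-dimensional $L^2$-space of the distribution of $Z$. Put
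$d_{xy}:=\|v_x-v_y\|\le1$ and $\delta:=10^{-3}$. The probability in question is
$d_{xy}^2$, and its average over all ordered pairs is at least $\frac38$. Suppose
for a contradiction that $d_{xy}<\delta$ whenever $\dist_\Gamma(x,y)\le k$.

Let $g$ be a standard Gaussian vector and $g_x:=\langle g,v_x\rangle$. Call a pair
\emph{stretched} if $|g_x-g_y|\ge\frac18$. This has probability at least
$d_{xy}^2-\frac18$, since for $d_{xy}\ge\frac18$ the probability is at least
$1-1/(8d_{xy})\ge d_{xy}-\frac18$. So the expected proportion of stretched pairs
is at least $\frac14$.

Choose a maximal matching $M$ among the stretched edges of $\Gamma$, by a rule
that depends only on the set of these edges. Let $b:=\lceil|X|/64\rceil$, and
remove from the unmatched vertices the $b-1$ with the smallest and the $b-1$ with
the largest values $g_x$. No stretched pair remains. Otherwise the $b$ lowest and
the $b$ highest unmatched vertices would be joined by a stretched edge, contrary
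to the maximality of $M$. Hence the proportion of stretched pairs is at most
$4|M|/|X|+\frac1{16}$, and so $\E|M|\ge|X|/32$. Direct each edge of $M$ towards
its end with the larger value. Replacing $g$ by $-g$ reverses all these edges, so
each $x$ has the same probability $p_x$ of being a tail and of being a head.

For $0\le j\le k$ let $h_j(x):=\max\{g_z-g_x:\dist_\Gamma(x,z)\le j\}$. This is a
$\delta$-Lipschitz function of $g$, so $\Var h_j(x)\le\delta^2$ by the Gaussian
Poincar\'e inequality. In particular its covariance with the indicator of any
event is at most $\delta$ in absolute value. If $x\to y$ is an edge of $M$ and
$j<k$, then $h_{j+1}(x)\ge h_j(y)+\frac18$. Summing over $M$ and taking
expectations, we obtain
\[
 \sum_xp_x\E h_{j+1}(x)-\sum_xp_x\E h_j(x)\ge\frac{|X|}{256}-2\delta|X|
 \ge\delta|X|.
\]
Thus $\E h_k(x)\ge k\delta$ for some $x$. But $h_k(x)$ is a maximum of at most
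$\min\{D^k,|X|\}$ centred Gaussians of variance at most $\delta^2$. Therefore
$k\le\sqrt{2\log\min\{D^k,|X|\}}$, which contradicts the choice of $k$.
\end{proof}

\begin{lemma}[thin$\to$not concentrated]\label{lem:key}
There is a constant $c>0$ with the following property. Let $G$ be an
$(\eps,s)$-thin graph on $n$ vertices in which every ball of radius $2r$ has at
most $D$ vertices, where $3\le D\le n$. Put $\ell:=\min\{\log D,\sqrt{\log n}\}$.
If $\eps r\ell\le c$, then every $r$-concentrated set in $G$ has size
$O(sD\log^3D)$.
\end{lemma}

The plan is to select $M$ vertices of a concentrated set, called hubs, and to
connect them by $O(M)$ walks of length $O(r\ell)$. Every balanced partition of
the hubs will be crossed by at least $M$ walks, and every vertex will lie on
$O(1)$ walks. The union of the walks then has $O(Mr\ell)$ vertices and treewidth
$\Omega(M)$. The walks are chosen by a reweighting procedure in the spirit of the
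cut-matching game~\cite{KRV}. The main difficulty is to bound their overlap, and
the first two steps prepare for this.

\begin{proof}
Let $U$ be $r$-concentrated and $N:=|U|$. Set $C_1:=3\cdot10^6$ and
$k:=\lfloor3\ell\rfloor>2\ell$. Let $J$ be the least integer with
$2^J\ge C_0\log^3D$. Since $k\le3\cdot2^{J/3}$, we can fix the absolute constant
$C_0\ge60$ so that
\begin{equation}\label{eq:J}
 k(J+1)2^{2-J}\le1\qquad\text{and}\qquad C_1(2J+k+1)2^{2-J}\le\tfrac1{100}.
\end{equation}
Note that $J=O(1+\log\log D)=O(\ell)$. We may assume that $N\ge4C_0D\log^3D$.

\smallskip\noindent\emph{Step 1: finding hubs.}
Start with $Y:=U$ and repeat the following. If some $A\subseteq Y$ has
$|A|\le N/4$ and $|Y\cap B(A,r)|<2|A|$, then mark the vertices of $A$ and delete
$B(A,r)$ from $Y$. Otherwise choose $z\in Y$ with $|Y\cap B(z,2r)|$ maximal, call
$Y\cap B(z,2r)$ a \emph{cell} with \emph{hub} $z$, and delete it from $Y$. Stop as
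soon as the cells have total size at least $N/10$. Their total size never exceeds
$N/10+D\le N/5$.

Fewer than $\alpha N$ vertices are ever marked. Indeed, on first reaching this
number we would have $|Y|\ge N-2(\alpha+\frac14)N-N/5\ge\alpha N$, while all
marked vertices are at distance more than $r$ from $Y$. Consequently $Y$ never
becomes empty and the process stops as described.

The sizes of the successive cells are non-increasing and at most $D$. Group the
cells by the integer part of the binary logarithm of their size. Some group has
total size at least $N/(30\log D)$. Let $W\le D$ be the size of its first cell,
and from now on let $Y$ be the set just before that cell was deleted. Then
\begin{enumerate}[label=\rm(\roman*),leftmargin=*]
\item $|Y\cap B(A,r)|\ge2|A|$ for all $A\subseteq Y$ with $|A|\le N/4$,
\item $|Y\cap B(y,2r)|\le W$ for all $y\in Y$,
\item $Y$ contains at least $N/(30W\log D)$ disjoint cells of size at least
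$w:=\lceil W/2\rceil$, and their hubs are at pairwise distance more than $2r$.
\end{enumerate}

\smallskip\noindent\emph{Step 2: spreading out from the hubs.}
Let $M:=\lfloor N/(2^Jw)\rfloor\ge2$. By (iii) we can choose a set $A_0$ of $M$
hubs, and a set $A_1$ consisting of $w$ vertices from each of their cells. The
\emph{parent} of a vertex of $A_1$ is the hub of its cell. Suppose that
$1\le j<J$ and that $A_j\subseteq Y$ has size $2^{j-1}Mw\le N/4$. By (i) and
Hall's theorem there are a set $A_{j+1}\subseteq Y$ and a two-to-one parent map
from $A_{j+1}$ onto $A_j$ that moves each vertex by distance at most $r$. The
sets $A_j$ need not be disjoint. The last one has size $2^{J-1}Mw\ge N/4$.

For $x\in A_J$ put $x_J:=x$, let $x_{j-1}\in A_{j-1}$ be the parent of
$x_j\in A_j$, and call $\ch(x):=\{x_0,\dots,x_J\}$ the \emph{chain} of $x$. If $x$
is uniform in $A_J$, then $x_j$ is uniform in $A_j$. Hence (ii) gives
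\begin{equation}\label{eq:near}
 \Pr\big(\dist(x_j,y)\le2r\big)\le\frac W{|A_j|}\le\frac{2^{2-j}}M
 \qquad\text{for $y\in Y$ and $j\ge1$}.
\end{equation}
For $j=0$ and $y\in A_0$ this probability equals $1/M$.

Call two sets \emph{close} if their distance is at most $2r$. For $P\subseteq Y$
let $\sh(P)$ be the proportion of vertices in $A_J$ whose chain is close to $P$.
This function is subadditive. For $y\in A_J$ define
$\cost(y):=\sh(\ch(y))+k\sh(\{y\})$. For each pair of levels we apply
\eqref{eq:near} to the higher one. Together with \eqref{eq:J} this shows that the
average cost is at most
\[
 \sum_{j,j'\ge0}\frac{2^{2-\max\{j,j'\}}}M+k(J+1)\frac{2^{2-J}}M\le\frac{25}M.
\]

\smallskip\noindent\emph{Step 3: choosing routes.}
A sequence $y^0,\dots,y^k\in A_J$ in which consecutive vertices are at distance
at most $r$ defines the \emph{route}
$\ch(y^0)\cup\{y^1,\dots,y^{k-1}\}\cup\ch(y^k)$. Its \emph{ends} are the hubs
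$(y^0)_0$ and $(y^k)_0$. We choose $C_1M$ routes one after the other. At any stage
a vertex $x\in A_J$ is \emph{available} if
\begin{enumerate}[label=\rm(\alph*),leftmargin=*]
\item $\cost(x)\le2500/M$,
\item $\ch(x)$ is close to at most $Q:=10^6C_1$ earlier routes, and
\item $\{x\}$ is close to no earlier route.
\end{enumerate}
We only use sequences of available vertices. So each route $P$ has
$\sh(P)\le7500/M$ and is close to at most $2Q$ earlier routes.

By Markov's inequality each of (a) and (b) fails for at most $|A_J|/100$
vertices. The same is true for (c) by \eqref{eq:J} and \eqref{eq:near}, since a
route has at most $2J+k+1$ elements. The set $X$ of available vertices thus has
size at least $0.97|A_J|\ge64\alpha N$. Join two vertices of $X$ if their distance
in $G$ is at most $r$. As $U$ is $r$-concentrated, this graph $\Gamma$ satisfies
the assumptions of Lemma~\ref{lem:chain}.

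Call $Z\subseteq A_0$ \emph{balanced} if $M/3\le|Z|\le2M/3$. In this case both
$\{x\in X:x_0\in Z\}$ and its complement in $X$ have size at least
$(\frac13-0.03)|A_J|\ge|X|/4$. A route \emph{crosses} $Z$ if exactly one of its
ends lies in $Z$. Give each balanced $Z$ the weight $2^{-i}$, where $i$ is the
number of earlier routes crossing it. Apply Lemma~\ref{lem:chain} to
$\{x\in X:x_0\in Z\}$, with $Z$ drawn in proportion to these weights. We obtain a
new route that crosses sets carrying at least a $10^{-6}$ fraction of the total
weight, and the weights of these sets are halved. At the end the total weight is
at most $2^M\exp(-10^{-6}C_1M/2)\le2^{-M}$. So every balanced set is crossed by at
least $M$ routes.

\smallskip\noindent\emph{Step 4: a subgraph of large treewidth.}
Turn each route into a walk between its ends by joining consecutive elements by
shortest paths. These paths have length at most $2r$, so the walk stays within
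distance $r$ of the route. If two walks meet, their routes are close. Hence no
vertex lies on more than $2Q+1$ walks. Let $H$ be the union of $A_0$ and all the
walks. Then $|H|=O(Mr(J+k))=O(Mr\ell)$.

Choose a set $S$ of at most $\tw(H)+1$ vertices such that each component of $H-S$
contains at most $M/2$ vertices of $A_0$. Treating the vertices of $A_0\cap S$ as
singletons, we can group these pieces so as to get a balanced set $Z$ for which
the walk of every crossing route meets $S$. Therefore
\[
 M\le(2Q+1)|S|\le(2Q+1)(\eps|H|+s+1)=O(\eps r\ell M+s).
\]
If $c$ is small enough, then $M=O(s)$ and $N\le(M+1)2^Jw=O(sD\log^3D)$.
\end{proof}

Lemmas~\ref{lem:layout} and~\ref{lem:key} immediately give the following bound,
in which degrees enter only through the sizes of balls.

\begin{proposition}\label{prop:balls}
There is a constant $c>0$ with the following property. Let $G$ be an
$(\eps,s)$-thin graph on $n$ vertices, let $r$ be a positive integer, and suppose
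that every ball of radius $2r$ has at most $D$ vertices, where $3\le D\le n$. If
\[
 \eps r\min\{\log D,\sqrt{\log n}\}\le c\qquad\text{and}\qquad
 r^2sD\log^3D\le cn,
\]
then $\bw(G)=O(n/r)$.\qed
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\gamma>0$ be a small absolute constant and $r:=\lfloor\gamma/\Phi\rfloor$. If
$r=0$ the bound is trivial. Otherwise balls of radius $2r$ have at most
$D:=\Delta^{3r}$ vertices. From $r\Phi\le\gamma$ we get
\[
 \eps r\min\{\log D,\sqrt{\log n}\}
 =\min\{3\eps r^2\log\Delta,\,\eps r\sqrt{\log n}\}\le3\gamma
\]
and $n/s\ge D^{1/(3\gamma)}$. As $r^2D\log^3D\le D^6$,
Proposition~\ref{prop:balls} applies when $\gamma$ is small. It gives
$\bw(G)=O(n/r)=O(\Phi n)$.
\end{proof}

\subsection{Thin graphs of large bandwidth}\label{sec:lower}

The square root in $\Phi$ comes from the hypercube. A coordinate cut of
$\F_2^d$ contains a $1/d$ fraction of the edges, yet any two sets of linear size
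are within distance $O(\sqrt d)$. To reproduce this behaviour for all sizes and
degrees, and in all subgraphs, we use random $\F_2^d$-covers of expanders of
large girth. Cuts in such abelian covers also underlie the construction
in~\cite{AGS}, and the factor $\sqrt{\log\Delta}$ is familiar from work on vertex
expansion~\cite{LRV}.

\begin{proposition}\label{prop:cover}
There are constants $\Delta_0$ and $C$ such that for all integers
$\Delta\ge\Delta_0$ and $m\ge C\log\Delta$ and all $N\ge\Delta^{Cm}$ there is a
graph $G$ of maximum degree at most $\Delta$, with $N/20\le|G|\le N$ and
$e(G)\ge\Delta|G|/5$, in which
\begin{enumerate}[label=\rm(\alph*),leftmargin=*]
\item every subgraph $H$ is a forest or satisfies $\tw(H)+1\le Ce(H)/m$, and
\item any two sets of at least $|G|/20$ vertices are at distance
$O(\sqrt{m/\log\Delta})$.
\end{enumerate}
\end{proposition}

In this section, means, variances and $L^2$-norms $\|\cdot\|$ of functions on
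finite sets refer to the uniform probability measure. Let $e_1,\dots,e_d$ be the
standard basis of $\F_2^d$, and for $F\colon\F_2^d\to\R$ let
\[
 |\nabla^+F|(x):=\Big(\sum_{i=1}^d\big(F(x+e_i)-F(x)\big)_+^2\Big)^{1/2}.
\]
We need a one-sided Poincar\'e inequality of the type introduced by
Talagrand~\cite{Tal}. For completeness we include a proof, which uses the
semigroup identity from~\cite{IHV}.

\begin{lemma}\label{lem:tal}
Every $F\colon\F_2^d\to\R$ satisfies $\E|F-\E F|\le\frac\pi2\E|\nabla^+F|$.
\end{lemma}

\begin{proof}
Let $g$ be the sign of $F-\E F$, and write
$\partial_ig(x):=\frac12(g(x)-g(x+e_i))$. For $0<\rho<1$ take independent signs
$\xi_i$ with mean $\rho$, obtain $y$ from $x$ by flipping the coordinates with
$\xi_i=-1$, and set $T_\rho g(x):=\E g(y)$. Let
$h:=\int_0^1(T_\rho g-\E g)\,d\rho/\rho$. One checks on characters that
$\sum_i\partial_ih=g-\E g$ and
\[
 \partial_iT_\rho g(x)=\frac\rho{\sqrt{1-\rho^2}}\,
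 \E\bigg[g(y)\frac{\xi_i-\rho}{\sqrt{1-\rho^2}}\bigg].
\]
By Bessel's inequality, $(\sum_i(\partial_ih)^2)^{1/2}\le
\int_0^1(1-\rho^2)^{-1/2}d\rho=\frac\pi2$ at every point. Now
$\E|F-\E F|=\sum_i\E[\partial_iF\,\partial_ih]$. The product
$\partial_iF\,\partial_ih$ takes the same value at $x$ and at $x+e_i$, so we may
count it twice at the point where $F$ is smaller. The sum is thus at most
$\E\sum_i(F(x+e_i)-F(x))_+|\partial_ih(x)|$, and the Cauchy--Schwarz inequality
completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
We take $\Delta_0$ and $C$ sufficiently large; the implicit constants below do not
depend on them. Set $q:=\lceil2000\log\Delta\rceil\le m$ and $d:=mq$.

For primes $p,p'\equiv1\pmod4$ with $p'>p^8$, Lubotzky, Phillips, and
Sarnak~\cite{LPS} construct a $(p+1)$-regular graph on $p'(p'^2-1)$ or
$p'(p'^2-1)/2$ vertices, with girth at least $2\log_pp'$ and second largest
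eigenvalue at most $2\sqrt p$. Choose $p\in[\Delta/2,\Delta-1]$, and choose $p'$
between $\frac12(N/2^d)^{1/3}$ and $(N/2^d)^{1/3}$. We obtain a $\kappa$-regular
graph $K$ on $k$ vertices, of girth greater than $m$ and with second eigenvalue
at most $\kappa/2$, where
\[
 \Delta/2\le\kappa\le\Delta,\qquad N/20\le k2^d\le N,\qquad k\ge e^{10d}.
\]

Let $\Lambda:=[2d]^q$, so that $|\Lambda|\le(2m^2)^q\le e^d$. Put $e_i:=0$ for
$d<i\le2d$, and $v(\omega):=e_{\omega_1}+\dots+e_{\omega_q}$ for
$\omega\in\Lambda$. Give each edge $uw$ of $K$ an independent uniform label
$\omega_{uw}\in\Lambda$. The graph $\widehat G$ has vertex set
$V(K)\times\F_2^d$, and for each edge $uw$ of $K$ and each $x$ it has an edge
between $(u,x)$ and $(w,x+v(\omega_{uw}))$. An edge of $K$ is \emph{bad} if it
lies on a path with $m$ edges whose vectors $v(\omega_{uw})$ have a sum of
Hamming weight at most $d/4$. We obtain $G$ from $\widehat G$ by deleting all
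edges that lie over bad edges.

Let $E_\omega$ be the set of ordered pairs $(u,w)$ such that $uw$ is an edge with
label $\omega$. For $\chi\in\F_2^d$ let $O_\chi$ be the set of edges with
$\chi\cdot v(\omega_{uw})=1$. Write $\partial X$ for the set of edges of $K$ with
exactly one end in $X$.

\begin{claim}\label{cl:labels}
The labels can be chosen so that the following statements hold.
\begin{enumerate}[label=\rm(\roman*),leftmargin=*]
\item The proportion of bad edges is at most $\Delta^{-m}$.
\item $|E_\omega|\ge\kappa k/(2|\Lambda|)$ for all $\omega$, and every
$g\colon V(K)\to\R$ of mean zero satisfies
\[
 \frac1{|\Lambda|}\sum_{\omega\in\Lambda}
 \Big(\frac1{|E_\omega|}\sum_{(u,w)\in E_\omega}g(u)\Big)^2\le\frac8\kappa\|g\|^2.
\]
\item $|O_\chi\mathbin{\triangle}\partial X|\ge|\partial X|/10$ for all
$\chi\in\F_2^d$ and $X\subseteq V(K)$.
\end{enumerate}
\end{claim}

We fix such labels and verify the claim at the end. By (i) we have
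$e(G)\ge\Delta|G|/5$.

\smallskip\noindent\emph{Proof of {\rm(a)}.}
Call $x$ the \emph{position} of the vertex $(u,x)$. Positions of adjacent vertices
differ in at most $q=d/m$ coordinates. A non-backtracking walk of length $m$ in
$G$ projects to a path of $K$ without bad edges, so the positions of its ends
differ in more than $d/4$ coordinates. Hence the vertices with positions in a
Hamming ball of radius $d/8$ induce a forest.

We show by induction on $e:=e(H)$ that $\tw(H)\le2048e/m+1$ for all subgraphs
$H$. Let $e\ge1$, and give each vertex the mass $\deg_H/(2e)$. Let $z\in\F_2^d$ be
the coordinatewise weighted majority of the positions, and let $p_i\le\frac12$ be
the mass of the vertices that disagree with $z$ in coordinate $i$.

If $\sum_ip_i\ge d/32$, then at least $d/32$ coordinates have
$p_i\ge\frac1{64}$. One of them changes along at most $32e/m$ edges of $H$. Delete
one end of each of these edges. Every remaining component then has at most
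$63e/64$ edges.

If $\sum_ip_i<d/32$, then the vertices at Hamming distance more than $d/16$ from
$z$ have mass at most $\frac12$. By averaging over the radii in $[d/16,d/8]$, some
ball around $z$ with such a radius is left by at most $16e/m$ edges of $H$. Delete
one end of each of these edges. Every remaining component is then a tree or has
at most $e/2$ edges.

In both cases $\tw(H)\le(32+2048\cdot\frac{63}{64})e/m+1$, as required. Since $G$
has girth greater than $m$, a subgraph that is not a forest has $e>m$, and (a)
follows.

\smallskip\noindent\emph{Proof of {\rm(b)}.}
Let $A,A'$ be sets of at least $|G|/20$ vertices. Put
$f:=\min\{\dist_G(\cdot,A),m\}$ and $F(x):=\E_uf(u,x)$. We first show that
\begin{equation}\label{eq:fibre}
 \|f-F\|=O(1).
\end{equation}
For $g\colon V(K)\to\R$ let $Q_\chi(g)$ be the mean of
$(g(u)-(-1)^{\chi\cdot v(\omega_{uw})}g(w))^2$ over the edges $uw$ of $K$. The
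eigenvalue bound says that $\Var g\le Q_0(g)$. Write $g=g_1+g_2$, where $g_1$
equals $\E|g|$ on $X:=\{g\ge0\}$ and $-\E|g|$ elsewhere. Then
$\|g_2\|^2=\Var|g|\le Q_0(|g|)\le Q_\chi(g)$. By (iii),
\[
 \Var g_1\le Q_0(g_1)\le10Q_\chi(g_1)\le10\big(2Q_\chi(g)+8\|g_2\|^2\big)
 \le100Q_\chi(g).
\]
Hence $\Var g\le202Q_\chi(g)$. Expanding
$f(u,x)=\sum_\chi g_\chi(u)(-1)^{\chi\cdot x}$ we get
$\|f-F\|^2=\sum_\chi\Var g_\chi\le202\sum_\chi Q_\chi(g_\chi)$. The last sum is the
mean squared increment of $f$ along the edges of $\widehat G$. By (i) it is at
most $1+m^2\Delta^{-m}\le2$, which proves \eqref{eq:fibre}.

Next let $b(x,\omega):=(|F(x+v(\omega))-F(x)|-1)_+$. We show that
\begin{equation}\label{eq:b}
 \|b\|^2=O(1/\Delta).
\end{equation}
Let $\beta_\omega$ be the proportion of bad edges among those with label $\omega$.
The average of $f(w,x+v(\omega))-f(u,x)$ over $(u,w)\in E_\omega$ has absolute
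value at most $1+m\beta_\omega$. As $E_\omega$ is symmetric, this average differs
from $F(x+v(\omega))-F(x)$ by two averages of the kind appearing in (ii), taken
for $g=f(\cdot,y)-F(y)$ with $y=x$ and with $y=x+v(\omega)$. In both cases
$(y,\omega)$ is uniform when $(x,\omega)$ is. So each of the two has mean square at
most $8\|f-F\|^2/\kappa$. By (i) and (ii) the mean of $(m\beta_\omega)^2$ is at
most $2m^2\Delta^{-m}\le2/\Delta$. This proves \eqref{eq:b}.

We now bias a lazy random walk on $\F_2^d$ in the direction of increase. Let
$PF(x):=\E_{i\in[2d]}F(x+e_i)$ and $\eta:=\sqrt{(\log\Delta)/q}\le1$. Starting from
$F_0:=F$, define $F_{j+1}$ from $F_j$ as follows. Given $x$, put
\[
 \theta_i:=\sqrt d\,\frac{(F_j(x+e_i)-F_j(x))_+}{|\nabla^+F_j|(x)}\quad(i\le d),
 \qquad
 \theta_i:=-\frac{\theta_1+\dots+\theta_d}d\quad(d<i\le2d),
\]
with all $\theta_i=0$ if the denominator vanishes. These numbers are at least
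$-1$, have mean zero, and have mean square at most $1$. Set
\[
 F_{j+1}(x):=\E_{i\in[2d]}\big[(1+\eta\theta_i)F_j(x+e_i)\big]
 =PF_j(x)+\frac\eta{2\sqrt d}|\nabla^+F_j|(x).
\]
Unrolling the recursion shows that, for $0\le j\le q$ and each $x$,
\[
 P^{q-j}F_j(x)=\E_{\omega\in\Lambda}\big[\rho(\omega)F(x+v(\omega))\big].
\]
Here $\rho\ge0$ is a product of $j$ factors $1+\eta\theta_i$. Conditionally on the
earlier steps, each factor has mean $1$ and mean square at most $1+\eta^2$. Thus
$\E\rho=1$ and $\E\rho^2\le(1+\eta^2)^q\le\Delta$. By the Cauchy--Schwarz
inequality and \eqref{eq:b},
\begin{equation}\label{eq:tilt}
 \E|P^{q-j}F_j-F|\le1+\sqrt\Delta\,\|b\|=O(1).
\end{equation}
The case $j=q$ gives
$\frac\eta{2\sqrt d}\sum_{j<q}\E|\nabla^+F_j|=\E F_q-\E F=O(1)$. So some $j<q$ has
\[
 \E|\nabla^+F_j|=O\Big(\frac{\sqrt d}{\eta q}\Big)=O\big(\sqrt{m/\log\Delta}\big).
\]
Let $\mu:=\E F_j$. Since $P$ is an averaging operator,
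$\E|P^{q-j}F_j-\mu|\le\E|F_j-\mu|$. Lemma~\ref{lem:tal}, \eqref{eq:tilt} and
\eqref{eq:fibre} now yield $\E|f-\mu|=O(\sqrt{m/\log\Delta})$. On the other hand,
the values of $f$ on $A$ and $A'$ show that
$\E|f-\mu|\ge\frac1{20}\min\{\dist(A,A'),m\}$. As $m$ is large, this minimum
cannot be $m$, and (b) follows.

\smallskip\noindent\emph{Proof of Claim~\ref{cl:labels}.}
We show that each statement fails with probability less than $\frac13$.

(i) The sum along a path with $m$ edges is a sum of $d$ independent vectors $e_i$
with $i$ uniform in $[2d]$. Its expected weight is
$\frac d2(1-(1-1/d)^d)\ge0.316d$, and changing one summand changes the weight by
at most $2$. By the bounded differences inequality, the weight is at most $d/4$
with probability at most $e^{-d/500}\le\Delta^{-4m}$. There are at most
$k\Delta^m$ such paths. So the expected proportion of bad edges is at most
$m\Delta^{-3m}\le\Delta^{-2m}$, and Markov's inequality applies.

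(ii) By Chebyshev's inequality, the lower bound on $|E_\omega|$ fails for some
$\omega$ with probability at most $8|\Lambda|^2/(\kappa k)$. Let $a_u(\omega)$ be
the number of edges at $u$ with label $\omega$, minus $\kappa/|\Lambda|$. The
vector $a_u\in\R^\Lambda$ has entries of absolute value at most $\kappa$, and its
covariance matrix has operator norm at most $\kappa/|\Lambda|$. The vectors of
distinct non-adjacent vertices are independent. Hence each entry of
$\Sigma:=\frac1k\sum_ua_ua_u^{\mathsf T}$ has variance at most $2\kappa^5/k$. By
Markov's inequality for the squared Frobenius norm of $\Sigma-\E\Sigma$, the
operator norm of $\Sigma$ exceeds $2\kappa/|\Lambda|$ with probability at most
$2|\Lambda|^4\kappa^3/k\le2e^{-3d}$. If it does not, then every $g$ of mean zero
satisfies
\[
 \sum_\omega\Big(\sum_{(u,w)\in E_\omega}g(u)\Big)^2
 =\sum_\omega\Big(\sum_ug(u)a_u(\omega)\Big)^2
 \le\frac{2\kappa k^2}{|\Lambda|}\|g\|^2,
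\]
and (ii) follows.

(iii) This is trivial for $\chi=0$. For $\chi\ne0$ the edges lie in $O_\chi$
independently with probability
$\zeta=\frac12(1-(1-|\chi|/d)^q)\in[\frac1{2d},\frac12]$, where $|\chi|$ is the
Hamming weight. By Chernoff's bound $|O_\chi|\ge\zeta\kappa k/4$, except with
probability $e^{-\zeta\kappa k/16}$. Suppose that this holds and that $X$ violates
(iii). We may assume that $j:=|X|\le k/2$. Then
$|O_\chi|\le1.1|\partial X|\le1.1\kappa j$, so $j\ge\zeta k/5$. Moreover, at least
nine tenths of $\partial X$ lie in $O_\chi$. For a fixed $X$ the latter has
probability at most
\[
 2^{|\partial X|/2}\zeta^{0.9|\partial X|}\le\zeta^{0.4|\partial X|}
 \le\zeta^{\kappa j/10}.
\]
Here we used that a $t$-set has at most $2^{t/2}$ subsets of size at most $t/10$,
and that $|\partial X|\ge\kappa j/4$ by the eigenvalue bound. There are at most
$(ek/j)^j\le(14/\zeta)^j$ sets of size $j$, so the total probability is at most
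$\sum_{j\ge\zeta k/5}2^{-j}$. Since $k\ge e^{10d}$, a union bound over the $2^d$
choices of $\chi$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume that $n$ is large. It suffices to treat the two summands of $\Phi$
separately. It also suffices to find graphs with between $\Omega(n)$ and $n$
vertices, since isolated vertices can be added. We use one simple fact twice. If
any two sets that each contain a quarter of the vertices of $G$ are within
distance $R$, then $\bw(G)=\Omega(|G|/R)$, as one sees from the first and the last
quarter of an ordering.

For the second summand let $h:=1+\log_\Delta(n/s)$. For every $t$ there is a
rooted tree with $t$ vertices and depth $O(1+\log_\Delta t)$ in which each vertex
has at most $\Delta-1$ children. If $s$ is less than a suitable constant, the tree
with $t=n$ has diameter $O(h)$ and bandwidth $\Omega(n/h)$. Otherwise take a cubic
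expander of order $\Theta(s)$ and subdivide each edge once, choosing the order so
that the result has at most $s$ vertices. Join each subdividing vertex to the root
of its own tree with $t=\lfloor n/(2s)\rfloor$. This graph has treewidth at most
$s$, and any two quarters of it are within distance $O(h)$. Again the bandwidth
is $\Omega(n/h)$, as required.

For the first summand write $\lambda:=\log n$. If $\eps<\lambda^{-3/2}$, then the
second summand is the larger one, so assume that $\eps\ge\lambda^{-3/2}$. Put
\[
 m_0:=\min\{1/\eps,\lambda\},\qquad
 t:=\max\big\{1,\min\{\log\Delta,1/\eps,\eps\lambda\}\big\}.
\]
Distinguishing whether $\eps\lambda\le1$ or not, we see that
\begin{equation}\label{eq:param}
 1\le t\le m_0,\qquad tm_0\le\lambda,\qquad
 \eps\sqrt{tm_0}\ge\min\big\{1,\sqrt{\eps\log\Delta},\eps\sqrt\lambda\big\}.
\end{equation}
With $\Delta_0$ and $C$ from Proposition~\ref{prop:cover} and a small absolute
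constant $\gamma>0$, let
\[
 \Delta':=\max\{\Delta_0,\lfloor e^{\gamma t}\rfloor\},\quad
 m:=\lceil C\log\Delta'+\gamma m_0\rceil,\quad
 L:=\Big\lceil\frac{C\Delta_0}{\eps m}\Big\rceil,\quad
 N:=\frac n{2L\Delta'}.
\]
Then $\log\Delta'=\Theta(t)$, $m=\Theta(m_0)$ and $L=\Theta(1/(\eps m_0))$. If
$\gamma$ is small and $n$ is large, \eqref{eq:param} gives
$Cm\log\Delta'\le\lambda/2$. Also $N\ge\sqrt n$, since $t$ and $L$ are
$O(\sqrt\lambda)$. So Proposition~\ref{prop:cover} provides a graph $G$ for
$\Delta'$, $m$ and $N$.

Let $a:=1$ if $\Delta'\le\Delta$, and $a:=\Delta_0=\Delta'$ otherwise. Form $G'$ by
subdividing every edge of $G$ with $L$ new vertices and replacing every original
vertex by a path on $a$ vertices. When $a=\Delta_0$, attach the incident edges to
different vertices of this path. Then $G'$ has maximum degree at most $\Delta$,
and $n/200\le|G'|\le n$.

Given a subgraph $H'$ of $G'$, let $H$ be formed by the edges of $G$ whose
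subdivisions lie entirely in $H'$. Then $e(H)\le|H'|/L$. If $H$ is a forest, so is
$H'$. Otherwise
\[
 \tw(H')\le a(\tw(H)+1)\le\frac{C\Delta_0|H'|}{mL}\le\eps|H'|.
\]
Thus $G'$ is $(\eps,1)$-thin.

Finally, assign each vertex of $G'$ to the vertex of $G$ that it replaces, or to
an end of the edge that it subdivides. Each vertex of $G$ receives at most
$a+L\Delta'\le5|G'|/|G|$ vertices. So any quarter of $G'$ is assigned to at least
$|G|/20$ vertices, and any two quarters are within distance
$O(L\sqrt{m/\log\Delta'})=O(1/(\eps\sqrt{tm_0}))$. Now \eqref{eq:param} gives the
required bandwidth.
\end{proof}

\subsection{The leading constant}\label{sec:constant}

For Theorem~\ref{thm:constant} we apply Proposition~\ref{prop:balls} with a radius
$r$ so large that a single ball might contain the whole graph. We therefore first
delete a few vertices to make all balls small. Deletion results of this type for
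planar and minor-free graphs appear in~\cite{DDJMMW}. We use a consequence of
dependent random choice (see~\cite{AKS,FS}): a graph with $t$ vertices and at
least $\rho t^2$ edges contains the $1$-subdivision of the complete graph on
$\lfloor\rho^{3/2}t^{1/2}\rfloor$ vertices.

\begin{lemma}[thin$\to$small balls]\label{lem:small}
There is a constant $c>0$ with the following property. Let $G$ be an
$(\eps,s)$-thin graph on $n$ vertices, and let $r,k$ be positive integers with
$\eps r\le c$. Then there is a set $S$ of $O(k^5r^2s^4)$ vertices such that every
ball of radius $r$ in $G-S$ has at most $n/k$ vertices.
\end{lemma}

\begin{proof}
Fix a cubic expander on $h$ vertices, where $h$ is approximately a large constant
times $s$. Its $1$-subdivision $F$ has $3h$ edges and treewidth $\Omega(h)$. Put
$t:=(8k)^3h^2$ and $\theta:=1/(100k^2rh^2)$.

Start with $S:=\emptyset$. As long as $G-S$ contains a rooted tree of depth at
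most $r$ with more than $n/k$ vertices, choose one, and add to $S$ its vertices
with at least $\theta n$ descendants (each vertex counts as its own descendant).
Each step adds at most $(r+1)/\theta$ vertices. If the process ends within $t$
steps, we are done. So suppose that it produces trees $T_1,\dots,T_t$.

Join $i,j\in[t]$ if $T_i$ and $T_j$ share at least $n/(2k^2)$ vertices. By
inclusion--exclusion this graph has no independent set of size $2k$. By Tur\'an's
theorem it has at least $t^2/(8k)$ edges, and hence it contains a copy of $F$. For
each edge $ij$ of this copy choose a common vertex of $T_i$ and $T_j$, uniformly
and independently, and join it to the two roots by the paths in $T_i$ and $T_j$.
These two paths form the \emph{walk} of $ij$.

Consider a path in $T_i$ and a path in $T_j$, with $i<j$, that belong to different
edges of $F$, and condition on the second path. Each of its vertices has fewer
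than $\theta n$ descendants in $T_i$, and so lies on the first path with
probability at most $2k^2\theta$. There are at most $18h^2$ such pairs of paths,
and $18h^2(r+1)\cdot2k^2\theta<1$. So for some choice, two walks meet only if
their edges share an end. Then every vertex lies on at most three walks.

Let $H$ be the union of the walks, so that $|H|=O(hr)$. In a tree decomposition of
$H$, replace each vertex by the ends of those edges of $F$ whose walks contain it.
This gives a tree decomposition of $F$, because the walks at any vertex of $F$
have a connected union. Hence $\Omega(h)\le6(\tw(H)+1)=O(\eps rh+s)$. This is a
contradiction when $c$ is small and $h/s$ is large.
\end{proof}

The last step of the next proof, in which the deleted vertices are put back, is a
variant of the decomposition lemma of~\cite{BPTW}.

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
Fix $0<\gamma<\frac1{20}$, and let $G$ be a member of the class with $n$ vertices,
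where $n$ is large. Then $G$ is $(\eps,s)$-thin with $s:=n^\gamma$ and
$\eps=o(\log^{-3/2}n)$. For a large constant $C$ set
\[
 r:=\lceil C\log n\rceil,\qquad k:=\lceil n^{2\gamma}\rceil,\qquad
 h:=\lfloor(1-16\gamma)\log_{\Delta-1}n\rfloor.
\]
Lemma~\ref{lem:small}, applied with radius $2r$, gives a set $S$ with
$|S|\le n^{15\gamma}$. Let $G'$ arise from $G$ by deleting all edges that meet $S$.
Proposition~\ref{prop:balls} applies to $G'$ with $D=n/k$, because
$\eps r\sqrt{\log n}=o(1)$ and $r^2sD\log^3D=o(n)$. If $C$ is large enough, we get
a bijection $\sigma\colon V(G)\to[n]$ witnessing $\bw(G')\le n/(2h)$.

The function $g(x):=2h\sigma(x)/n-h$ takes values in $[-h,h]$ and changes by at
most $1$ along the edges of $G'$. Let $\rho(x):=\min\{\dist_G(x,S),h\}$, and let
$f(x)$ be the median of $-\rho(x)$, $g(x)$ and $\rho(x)$. Along an edge of $G'$
all three functions change by at most $1$, and hence so does $f$. If $xy$ is an
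edge with $x\in S$, then $f(x)=0$ and $|f(y)|\le1$. So $f$ changes by at most $1$
along every edge of $G$.

We have $f(x)=g(x)$ unless $\dist_G(x,S)<h$, which holds for at most
$3|S|(\Delta-1)^h\le3n^{1-\gamma}$ vertices. An interval of length $1$ contains at
most $n/(2h)+1$ values of $g$. Ordering the vertices by $f$ thus gives
$\bw(G)\le n/(2h)+3n^{1-\gamma}$. Since $\gamma$ can be arbitrarily small, the
upper bound follows.

There are $n$-vertex trees of maximum degree at most $\Delta$ and diameter at most
$2\log_{\Delta-1}n+2$. They attain the bound, as the bandwidth of a connected
graph is at least $n-1$ divided by its diameter. For the last assertion, apply
Theorem~\ref{thm:lower} for all large $n$ with $s=1$ and $\eps=A/\log^{3/2}n$,
where $A$ is a constant, and close the resulting family under subgraphs. This
class has treewidth $O(n/\log^{3/2}n)$. It contains graphs of bandwidth at least
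$cAn/\log n$ for an absolute constant $c>0$, and this exceeds the stated bound
when $A$ is large.
\end{proof}

\section{Applications}\label{sec:appl}

We now return to the other parameters in the sublinear equivalence theorem, and
to classes for which separator theorems are known.

\subsection{Expanding subgraphs}

By Theorem~\ref{thm:old}, a graph of maximum degree $\Delta$ and bandwidth
$\beta n$ contains a $\Delta^{-O(1/\beta)}$-expander of linear size. The true
dependence on $\beta$ is quadratic, as in Cheeger's inequality.

\begin{corollary}[bandwidth$\to$expander]\label{cor:expander}
There are constants $c,C>0$ such that every $n$-vertex graph $G$ with maximum
degree at most $\Delta$, where $\Delta\ge3$, and with $\bw(G)\ge\beta n>0$
contains a $(c\beta^2/\log\Delta)$-expander on at least $\Delta^{-C/\beta}n$
vertices.
\end{corollary}

\begin{proof}
Let $\eps:=c\beta^2/\log\Delta$ and $b:=b_\eps(G)\ge1$. We may assume that
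$b\le n/4$. The second inequality of Theorem~\ref{thm:old}, applied to all
subgraphs, shows that $G$ is $(2\eps,2b)$-thin. By Theorem~\ref{thm:upper},
\[
 \beta=O\Big(\sqrt c\,\beta+\frac1{\log_\Delta(n/(2b))}\Big).
\]
For small $c$ this gives $\log_\Delta(n/(2b))=O(1/\beta)$.
\end{proof}

For small $\beta$ and large $n$, both the expansion and the size are optimal up to
the values of $c$ and $C$. To see this, note that an $\eta$-expander $H$ with
$\eta\le1$ has $\tw(H)+1=\Omega(\eta|H|)$. Theorem~\ref{thm:lower} with $s=1$ and
$\eps=\Theta(\beta^2/\log\Delta)$ gives graphs of bandwidth at least $\beta n$ in
which every such $H$ has $\eta=O(\beta^2/\log\Delta+1/|H|)$. With $\eps=0$ and
$s=\Delta^{-\Theta(1/\beta)}n$ it gives graphs of bandwidth at least $\beta n$ in
which every such $H$ has $O(s/\eta)$ vertices.

\subsection{Classes with small separators}

Alon, Seymour, and Thomas~\cite{AST} proved that $n$-vertex graphs without a fixed
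minor have treewidth $O(\sqrt n)$. This is far below the threshold in
Theorem~\ref{thm:constant}, so we obtain the asymptotically exact form of the
bandwidth bounds given for such graphs in~\cite{BPTW}.

\begin{corollary}\label{cor:minor}
Fix $\Delta\ge3$ and a proper minor-closed class $\cC$ that contains all trees,
such as the planar graphs or the graphs of genus at most $g$. The largest
bandwidth of an $n$-vertex graph in $\cC$ with maximum degree at most $\Delta$ is
$(\frac12+o(1))n/\log_{\Delta-1}n$.
\end{corollary}

Finally, Theorem~\ref{thm:upper} allows the degrees to grow quickly even when the
separators are barely sublinear. Taking $s=\sqrt n$ gives the following.

\begin{corollary}\label{cor:degree}
Let $\cC$ be a hereditary class whose $n$-vertex graphs have treewidth
$o(n/\sqrt{\log n})$. Then $n$-vertex graphs in $\cC$ of maximum degree $n^{o(1)}$
have bandwidth $o(n)$.
\end{corollary}

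Trees of bounded depth show that the condition on the degrees cannot be relaxed.
For comparison, when the separation number is $n/\log n$, Theorem~\ref{thm:old}
gives sublinear bandwidth only for maximum degree $(\log n)^{o(1)}$.

\end{document}
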